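\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Dirac}{D\mkern-12mu/\mkern3mu}
\newcommand{\dirac}{\partial\mkern-10mu/\mkern1mu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Dirac-harmonic maps into pseudo-Riemannian manifolds]{Regularity and singularities of Dirac-harmonic maps into pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
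Weakly Dirac-harmonic maps from a spin Riemann surface into a compact subset of a pseudo-Riemannian manifold of any signature are shown to be smooth if some Finsler metric is nondecreasing along geodesics, modulo the momenta of Killing fields. This contains the known theorem for stationary Lorentzian targets and requires no symmetry. On the other hand, there are nowhere continuous weakly harmonic maps into a Lorentzian $3$-torus, and discontinuous ones into globally hyperbolic spacetimes which are conformal and $C^1$-close to a static one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Dirac-harmonic maps \cite{CJLW2} couple a map to a spinor field along it, in the manner of the supersymmetric sigma model. When the target is a spacetime, the action controls no norm of the map, and the usual reasons for the regularity of its critical points are missing. This paper is about what can take their place.

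Let $M$ be a spin Riemann surface with spinor bundle $\Sigma M$, and let $\N$ be a $C^3$ manifold with a $C^2$ pseudo-Riemannian metric $g$ of any signature. The action is
\begin{equation}\label{eq:L}
 \mathcal L(\phi,\psi)=\frac12\int_M g\bigl(d\phi(e_\alpha),d\phi(e_\alpha)\bigr)+\frac12\int_M\langle\psi,\Dirac\psi\rangle ,
\end{equation}
where $\{e_\alpha\}$ is an orthonormal frame, $\psi$ is a section of $\Sigma M\otimes\phi^{-1}T\N$, and $\Dirac$ is the Dirac operator along $\phi$. Fix a $C^3$ embedding $\N\subset\R^d$, unrelated to $g$, and a compact set $K\subset\N$.

\begin{defn}\label{defn:weak}
A \emph{weakly Dirac-harmonic map into $K$} is a pair $\phi\in W^{1,2}_{\rm loc}(M,\R^d)$, $\psi\in W^{1,4/3}_{\rm loc}(M,\Sigma M\otimes\R^d)$, with $\phi\in K$ and $\psi\in\Sigma M\otimes T_\phi\N$ a.e., which solves the Euler--Lagrange system \eqref{eq:EL} of $\mathcal L$ in the sense of distributions. If $\psi=0$, then $\phi$ is \emph{weakly harmonic}.
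\end{defn}

Our hypothesis concerns the geodesics of $g$. A \emph{Finsler metric} is a positive $C^2$ function $F$ on $T\N\setminus0$, positively homogeneous of degree one, such that the fibrewise Hessian of $F^2$ is positive definite. It need not be even. We put
\[
 \dot F(v)=\frac{d}{ds}\Big|_{s=0}F(\gamma'(s)),\qquad\text{where $\gamma$ is the $g$-geodesic with $\gamma'(0)=v$.}
\]

\begin{defn}\label{defn:tame}
The compact set $K$ is \emph{tame} if, over a neighbourhood of $K$, there are a Finsler metric $F$, Killing fields $Z_1,\dots,Z_m$ of class $C^2$, and locally Lipschitz functions $c_1,\dots,c_m$ on $T\N\setminus0$, such that
\begin{equation}\label{eq:tame}
 \dot F(v)+\sum_{i=1}^m c_i(v)\,g(Z_i,v)\ge0\qquad\text{for all $p\in K$ and $0\ne v\in T_p\N$.}
\end{equation}
The case $m=0$ is allowed.
\end{defn}

The main result is the following.

\begin{mthm}\label{mthm:reg}
Suppose $K\subset\N$ is tame and $(\phi,\psi)$ is a weakly Dirac-harmonic map into $K$. Then $\phi\in C^{0,\alpha}_{\rm loc}$ for every $\alpha<1$. If $(\N,g)$ is smooth, then $(\phi,\psi)$ is smooth.
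\end{mthm}

\begin{mcor}\label{mcor}
Each of the following conditions makes $K$ tame.
\begin{enumerate}
\item[(a)] Near $K$ there is a positive definite Killing tensor, that is, a $C^2$ Riemannian metric $k$ such that $k(\gamma',\gamma')$ is constant along $g$-geodesics.
\item[(b)] There are Killing fields $Z_1,\dots,Z_m$ such that $g(v,v)>0$ for every $v\neq0$ over $K$ which is orthogonal to all of them.
\item[(c)] There are Killing fields $Z_1,\dots,Z_m$, $m\ge0$, and a $C^3$ function $\rho$ such that $\nabla^2\rho(v,v)>0$ for every $v\ne0$ over $K$ which is orthogonal to all $Z_i$ and has $d\rho(v)=0$.
\end{enumerate}
\end{mcor}

For compact Riemannian targets, the regularity of weakly harmonic maps from surfaces is H\'elein's theorem \cite{Helein}. Rivi\`ere \cite{Riviere} traced it to an antisymmetric potential; see also \cite{RS}. The Dirac-harmonic version was proved for spheres in \cite{CJLW1} and in general in \cite{WangXu,CJWZ}. In indefinite signature, Isobe \cite{Isobe} treated harmonic maps into static Lorentzian manifolds. Zhu \cite{Zhu} treated pseudospheres and the stationary manifolds
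\begin{equation}\label{eq:stationary}
 \N=\R\times N,\qquad g=-\lambda(dr+\vartheta)^2+g_N,
\end{equation}
where $(N,g_N)$ is closed and Riemannian, and the function $\lambda>0$ and the $1$-form $\vartheta$ are defined on $N$. Higher dimensional domains are considered in \cite{LiLiu}. The closest result to ours is that of Ai and Zhu \cite[Thms.~1 and 2]{AiZhu}, who proved the regularity of weakly Dirac-harmonic maps into \eqref{eq:stationary}.

Their result is the case of Corollary~\ref{mcor}(b) with the single field $\partial_r$, once one passes to $(\R/\mathbb Z)\times N$; the differentiability assumptions are the same. Theorem~\ref{mthm:reg} also applies to every compact subset of a generalized Robertson--Walker spacetime, of a Liouville metric of any signature, of the Kerr exterior including its ergoregion, and of the Kruskal spacetime including its horizons (see Section~\ref{sec:pre}). It applies as well to compact subsets of all homogeneous pseudo-Riemannian manifolds, an extension anticipated in \cite{Zhu}. The theorem on pseudospheres in \cite{Zhu} allows unbounded maps, and is not contained in ours.

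We do not claim that tameness is necessary. However, regularity is false for general Lorentzian targets, and ``stationary'' can be weakened neither to ``conformally static'' nor to ``globally hyperbolic''.

\begin{mthm}\label{mthm:sing}
\begin{enumerate}
\item[(a)] Give $(\R/2\pi\mathbb Z)^3$ the Lorentzian metric
\begin{equation}\label{eq:torus}
 g=2\,dt\,dx+(dy-\sin y\,dt)^2+2\cos y\sin x\,dt^2 .
\end{equation}
Every closed Riemann surface has a nowhere continuous weakly harmonic map into this torus.
\item[(b)] Let $g_0=-dt^2+dx^2+g_N$ on $\R\times(\R/\mathbb Z)\times N$, where $N$ is a closed Riemannian manifold or a point. There are smooth compactly supported functions $w$, arbitrarily small in $C^1$, such that $e^{2w}g_0$ admits a weakly harmonic map from a disc, with relatively compact image, which is smooth off a Cantor set and discontinuous at each point of that set.
\end{enumerate}
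\end{mthm}

Discontinuous solutions of planar systems with quadratic growth go back to Frehse \cite{Frehse}. Large singular sets for his system are constructed in \cite{Petraszczuk}, and an unbounded solution of a system with an $\mathfrak{so}(1,1)$ potential is given in \cite{Zhu}. Part (a) realizes Frehse's mechanism by a null geodesic which slows down, as on the Clifton--Pohl torus \cite{ONeill}. Part (b) has a different cause: the map follows an infinite binary tree of spacelike geodesics, and its energy is finite because of the reversed triangle inequality. It also shows that the convexity of $F$ cannot be dropped from Theorem~\ref{mthm:reg}.

Theorem~\ref{mthm:reg} rests on a regularity theorem for elliptic systems in which no antisymmetry is assumed. Think of a triple $(p,\xi,L)\in K\times\R^k\times\R^{k\times d}$ as the $1$-jet at $p$ of a map $\R^d\to\R^k$. We call a set $\J$ of such jets \emph{$\Lambda$-continuable} if, for each $(p,\xi,L)\in\J$, we have $|L|\le\Lambda$, and for each $p'\in K$ with $|p'-p|\le1/\Lambda$ there is $(p',\xi',L')\in\J$ with
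\begin{equation}\label{eq:cont}
 |\xi'-\xi-L(p'-p)|\le\Lambda|p'-p|^2,\qquad |L'-L|\le\Lambda|p'-p| .
\end{equation}
Discs in $\R^2$ are denoted by $D_r(x)$, and $D_r=D_r(0)$.

\begin{mthm}\label{mthm:pde}
Let the bilinear maps $A(p)\colon\R^d\times\R^d\to\R^d$ and the linear maps $\kappa(p)\colon\R^d\to\R^m$ be Lipschitz in $p\in K$. Suppose $\J$ is a $\Lambda$-continuable set of jets with $k=d$, such that
\begin{enumerate}
\item[(i)] for each $p\in K$ and each Euclidean unit vector $e\in T_p\N$, some $(p,e,L)$ lies in $\J$;
\item[(ii)] each $(p,\xi,L)\in\J$ satisfies $|\xi|\le\Lambda$ and
\[
 w\cdot Lw+\xi\cdot A(p)(w,w)\ge-\Lambda|w|\,|\kappa(p)w|\qquad\text{for all }w\in T_p\N .
\]
\end{enumerate}
Let $1<q\le2$ and $0<\alpha<2-2/q$. Then there are $\epsilon,C>0$ with the following property. If $u\in W^{1,2}(D_1,K)$ has $\|\nabla u\|_{L^2}\le\epsilon$ and weakly solves
\begin{equation}\label{eq:sys}
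 \Delta u=A(u)(\nabla u,\nabla u)+f,\qquad \dv\bigl(\kappa(u)\nabla u\bigr)=f_0
\end{equation}
with $f,f_0\in L^q(D_1)$, then
\[
 [u]_{C^{0,\alpha}(D_{1/2})}\le C\bigl(\|\nabla u\|_{L^2(D_1)}+\|f\|_{L^q(D_1)}+\|f_0\|_{L^q(D_1)}\bigr).
\]
\end{mthm}

As in H\'elein's method, we test the equation with bounded fields along $u$ which are almost parallel. Here parallelism refers to a nonlinear connection on the unit cosphere bundle of $F$, so there is no compact structure group from which to get a Coulomb gauge. The fields are built instead by a stopping time argument on nested rectangles (Lemma~\ref{lem:lift}). This is the main new step. Several other ingredients are borrowed: the use of conserved currents from \cite{Zhu,AiZhu}, the Morrey iteration from \cite{RS}, and the choice of good grid lines from the theory of Sobolev maps, e.g.\ \cite{Bethuel}. Two opposite one-sided inequalities are also played against each other in \cite{Helein2}, for maps already known to be continuous. Our proof uses neither Wente's inequality nor Hardy spaces. Earlier proofs of this kind, for spheres and for potentials with controlled divergence, are in \cite{CWY,DiFratta}.

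Section~\ref{sec:pre} fixes notation and contains the proof of Corollary~\ref{mcor} and the examples. In Section~\ref{sec:EL} we bring the Euler--Lagrange equations into the form required by Theorem~\ref{mthm:pde}. Continuity is proved in Section~\ref{sec:conti}, smoothness in Section~\ref{sec:smooth}, and Theorem~\ref{mthm:sing} in Section~\ref{sec:sing}. Appendix~\ref{sec:appx} records two linear estimates.

\section{Preliminaries}\label{sec:pre}

The symbols $|\cdot|$ and $\xi\cdot w$ refer to the Euclidean structure of $\R^d$, and $\Pi(p)$ is the Euclidean orthogonal projection onto $T_p\N$. The Levi-Civita connection $\nabla$ of $g$ and the flat derivative $\partial$ of $\R^d$ are related on tangent fields by
\begin{equation}\label{eq:A}
 \partial_wY=\nabla_wY+A(w,Y).
\end{equation}
Here $A$ is the $\nabla$-Hessian of the embedding. It is a symmetric $\R^d$-valued form of class $C^1$, whose values need not be normal to $\N$. Given Killing fields $Z_i$, we put $\kappa=(\kappa_1,\dots,\kappa_m)$ with $\kappa_i=g(Z_i,\cdot)$. Both $A(p)$ and $\kappa(p)$ are extended to $\R^d$ by composing with $\Pi(p)$.

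A covector $\eta\in T_p^*\N$ is represented by the vector $\xi\in T_p\N$ with $\eta(Y)=\xi\cdot Y$. Along a curve with velocity $w$, \eqref{eq:A} gives
\begin{equation}\label{eq:covector}
 (\nabla_w\eta)(Y)=\partial_w\xi\cdot Y+\xi\cdot A(w,Y),\qquad (1-\Pi)\partial_w\xi=(\partial_w\Pi)\xi .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{mcor}]
We repeatedly use the following fact. If $h_1$ and $h_2\ge0$ are continuous on a compact space and $h_1>0$ on $\{h_2=0\}$, then $h_1+\lambda h_2>0$ for large $\lambda$.

In case (a), take $F(v)=k(v,v)^{1/2}$. In case (b), the Killing tensor $g+\lambda\sum\kappa_i^2$ is positive definite near $K$ for large $\lambda$, so (a) applies.

For (c), which extends the classical use of convex functions (cf.\ \cite{HKW}), we take a regularized maximum. Fix a smooth convex $\Psi\colon\R\to[1,\infty)$ with $\Psi(s)=\max(s,1)$ for $|s-1|\ge\frac12$. Given homogeneous functions $F_1$ and $F_2>0$ of degree one, set
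\begin{equation}\label{eq:max}
 F=F_2\,\Psi(F_1/F_2)>0 .
\end{equation}
Then $dF=\theta_1dF_1+\theta_2dF_2$, where $\theta_1=\Psi'$ and $\theta_2=\Psi-s\Psi'$ are nonnegative and never vanish together. We have $\theta_1=0$ where $F_1\le\frac12F_2$, and $\theta_2=0$ where $F_1\ge\frac32F_2$. By convexity, the fibrewise Hessians satisfy $F''\ge\theta_1F_1''+\theta_2F_2''$.

After replacing $\rho$ by $e^{\lambda\rho}$, we may assume that $\nabla^2\rho(v,v)>0$ for all $v\neq0$ over $K$ with $\kappa(v)=0$. Choose $\lambda_1>0$ so large that $F_1=|v|+\lambda_1d\rho(v)$ has $\dot F_1>0$ at these $v$. Choose $\lambda_2$ so large that $F_2=\delta e^{-\lambda_2\rho}|v|$ has $\dot F_2>0$ over $K$ wherever $d\rho(v)\le-|v|/(2\lambda_1)$. Finally choose $\delta>0$ so that $F_2\le|v|/3$ over $K$. Then $F$ is a Finsler metric, because $F''$ dominates a positive multiple of the Hessian of $|v|$. Where $\theta_2>0$ we have $F_1\le|v|/2$, and hence $\dot F_2>0$. Thus $\dot F>0$ on $\{\kappa=0\}$, and $\dot F+\lambda\sum\kappa_i^2>0$ over $K$ for large $\lambda$. This is \eqref{eq:tame} with $c_i=\lambda\kappa_i$.
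\end{proof}

In each of the following manifolds, every compact set is tame.

\emph{Warped products and Liouville metrics.} Let $(N_1,g_1)$ and $(N_2,g_2)$ be Riemannian, and let $h_i$ be a positive function on $N_i$. For $g=-g_1+h_1^2g_2$, the tensor $h_1^4g_2$ is Killing by Clairaut's relation, and $k=-g+\lambda h_1^4g_2$ satisfies (a) for large $\lambda$. The case $\dim N_1=1$ gives the generalized Robertson--Walker spacetimes. For $g=(h_1+h_2)(g_1-g_2)$, Liouville's integral $k=(h_1+h_2)(h_2g_1+h_1g_2)$ satisfies (a). No symmetry of $g_i$ or $h_i$ is needed.

\emph{Homogeneous spaces and the Kerr exterior.} Condition (b) holds. In the first case the Killing fields span each tangent space. In the second, the stationary and axial fields have a timelike linear combination at each point.

\emph{The Kruskal spacetime.} In Kruskal coordinates $(U,V)$, take the rotations, the field $V\partial_V-U\partial_U$, and $\rho=U^2+V^2$. A vector $v\ne0$ orthogonal to these fields is radial. Off the sphere $U=V=0$ it is a multiple of $U\partial_U+V\partial_V$, so $d\rho(v)\ne0$. On that sphere $\nabla^2\rho=2(dU^2+dV^2)$ is positive on radial vectors. Hence (c) holds.

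\section{The structure of the Euler--Lagrange equations}\label{sec:EL}

\subsection{The extrinsic system and its currents}
The Euler--Lagrange equations of \eqref{eq:L} are $\tau(\phi)=\mathcal R(\phi,\psi)$ and $\Dirac\psi=0$; see \cite[Prop.~2.1]{CJLW2} and \cite[Sect.~2]{AiZhu}. Here $\tau$ is the tension field. The term $\mathcal R$ is linear in $d\phi$ and quadratic in $\psi$, and its coefficients are components of the curvature tensor at $\phi$. By \eqref{eq:A}, the equations read
\begin{equation}\label{eq:EL}
 \Delta_M\phi=A(\phi)\bigl(d\phi(e_\alpha),d\phi(e_\alpha)\bigr)+\mathcal R(\phi,\psi),\qquad
 \dirac\psi=A(\phi)\bigl(d\phi(e_\alpha),e_\alpha\cdot\psi\bigr),
\end{equation}
where $\dirac$ is the Dirac operator of $M$ and $e_\alpha\cdot{}$ is Clifford multiplication. By the chain rule, the weak form of \eqref{eq:EL} does not depend on the embedding. Critical points of $\mathcal L$ in the Sobolev class satisfy it, by the usual first variation. In particular, the $i$th component of the first equation comes from moving $\phi$ along $\zeta(x)\operatorname{grad}_gy^i$, where $\zeta$ is a test function and $y^i$ is a coordinate of $\R^d$, while transporting $\psi$ in parallel.

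On a small disc with isothermal coordinates, \eqref{eq:EL} becomes
\begin{equation}\label{eq:local}
\begin{aligned}
 \Delta\phi&=A(\phi)(\nabla\phi,\nabla\phi)+f,&\qquad |f|&\le C|\nabla\phi||\psi|^2,\\
 \dirac_0\psi&=\Omega\psi,& |\Omega|&\le C(1+|\nabla\phi|),
\end{aligned}
\end{equation}
with $\dirac_0$ the flat Dirac operator. Killing's equation says that $(\nabla_w\kappa_i)(w)=0$. Test the first equation with $\zeta\kappa_i(\phi)\in W^{1,2}_0\cap L^\infty$ and use \eqref{eq:covector}. The quadratic terms cancel, and
\begin{equation}\label{eq:current}
 \dv\bigl(\kappa(\phi)\nabla\phi\bigr)=\kappa(\phi)f .
\end{equation}

\subsection{A nonlinear transport of covectors}

\begin{prop}\label{prop:jets}
If $K$ is tame, then for some $\Lambda$ there is a $\Lambda$-continuable set $\J$ which satisfies {\rm(i)} and {\rm(ii)} of Theorem~\ref{mthm:pde}.
\end{prop}

\begin{proof}
Let $H(\eta)=\max\{\eta(v):F(v)=1\}$ be the dual norm. The Legendre map of $F^2/2$ is a $C^1$ diffeomorphism off the zero section. Hence the maximizer $v=v(\eta)$ is $C^1$ in $\eta$, it equals the fibre derivative of $H$, and $H$ is $C^2$.

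Let $H(\eta)=1$ and $v=v(\eta)$, so that $\eta(v)=1$. Let $\beta(w)$ be the derivative of $H$ when $\eta$ is transported $\nabla$-parallel in the direction $w$. Transporting $\eta$ along the geodesic with $\gamma'(0)=v$, we have
\[
 1=\eta(s)(\gamma'(s))\le H(\eta(s))\,F(\gamma'(s)),
\]
with equality at $s=0$. Therefore $\beta(v)=-\dot F(v)$. Put $\omega=\sum_ic_i(v)\kappa_i$, and define the bilinear form
\[
 b_\eta=\eta\otimes\beta-\beta\otimes\eta+\bigl(\dot F(v)+\omega(v)\bigr)\eta\otimes\eta-\eta\otimes\omega .
\]
It is locally Lipschitz in $\eta\in\{H=1\}$, and
\begin{equation}\label{eq:b}
 b_\eta(w,v)=-\beta(w),\qquad b_\eta(w,w)\ge-\eta(w)\omega(w)\ge-C|w||\kappa(w)| .
\end{equation}
The identity holds over a neighbourhood of $K$. The inequality holds over $K$, by \eqref{eq:tame}.

Along a curve with velocity $w$, consider the ordinary differential equation $\nabla_w\eta=b_\eta(w,\cdot)$. It is tangent to $\{H=1\}$, since the derivative of $H$ is $\beta(w)+b_\eta(w,v)=0$. So it has solutions in $\{H=1\}$ along the whole curve. By \eqref{eq:covector}, in terms of the representing vector $\xi$ it reads $\partial_w\xi=L(p,\xi)w$. Here the matrix $L=L\Pi$ is locally Lipschitz in $(p,\xi)$, and
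\begin{equation}\label{eq:Lb}
 w\cdot L(p,\xi)w+\xi\cdot A(p)(w,w)=b_\eta(w,w),\qquad w\in T_p\N .
\end{equation}
Let $\J_1$ be the set of all $(p,\xi,L(p,\xi))$ with $p\in K$ and $H=1$. Nearby points $p,p'\in K$ are joined by a curve of length at most $2|p'-p|$ in a fixed compact neighbourhood of $K$ in $\N$. Along the solution over this curve, $\xi$ and hence $L$ change by $O(|p'-p|)$. Integrating the equation gives \eqref{eq:cont}.

Finally let $\J=\{(p,s\xi,sL):(p,\xi,L)\in\J_1,\ 0\le s\le s_0\}$. It is continuable, it satisfies (i) for large $s_0$, and it satisfies (ii) by \eqref{eq:b} and \eqref{eq:Lb}.
\end{proof}

\section{The continuity of weak solutions}\label{sec:conti}

\subsection{Higher integrability of the spinor}
The following fact is known; see \cite{Wang} and \cite[Sect.~4.2]{AiZhu}. We include the short proof.

\begin{lem}\label{lem:spinor}
In \eqref{eq:local}, $\psi\in L^s_{\rm loc}$ for all $s<\infty$. Consequently $f\in L^q_{\rm loc}$ for all $q<2$.
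\end{lem}

\begin{proof}
Let $T$ be convolution with the fundamental solution of $\dirac_0$, which is $O(1/|x|)$. It maps $L^{2s/(s+2)}$ to $L^s$ for $2<s<\infty$. Fix $s>4$. On a disc $D$ where $\|\Omega\|_{L^2}$ is small, $\chi\mapsto T(1_D\Omega\chi)$ is a contraction of both $L^4(D)$ and $L^s(D)$. For $\zeta\in C_c^\infty(D)$, the spinor $\chi=\zeta\psi\in L^4$ solves $\chi=T(1_D\Omega\chi)+T(\nabla\zeta\cdot\psi)$, and the last term is in $L^s$. This equation has a solution in $L^s(D)$ and only one solution in $L^4(D)$. Hence $\zeta\psi\in L^s$.
\end{proof}

\subsection{Almost parallel fields along a Sobolev map}
For a disc $D$, we use the scale invariant Morrey seminorm
\[
 [u]_D=\sup_{D_r(x)\subset D}r^{-1/2}\|\nabla u\|_{L^{4/3}(D_r(x))}\le C\|\nabla u\|_{L^2(D)} .
\]
The next lemma uses no equation. It is essential that its error is of the order of $[u]_D$, which may be much smaller than $\|\nabla u\|_{L^2(D)}$.

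\begin{lem}\label{lem:lift}
Let $\J$ be $\Lambda$-continuable. There are $a_0,C>0$ with the following property. Suppose $u\in W^{1,2}(D_{20},K)$ and $0<a:=[u]_{D_{20}}\le a_0$. Let $p_0$ be a point of $K$ nearest to the mean value of $u$, and let $(p_0,\xi_0,L_0)\in\J$. Then $\|u-p_0\|_{L^4(D_{20})}\le Ca$, and there are $\sigma\in W^{1,2}(D_4,\R^k)$ and $P\in L^\infty(D_4,\R^{k\times d})$ such that
\begin{equation}\label{eq:lift}
 \nabla\sigma=P\nabla u,\qquad\|\sigma-\xi_0\|_{L^4(D_4)}\le Ca,\qquad(\sigma(x),P(x))\in\mathcal C(u(x))\ \text{ a.e.}
\end{equation}
Here $\mathcal C(y)$ is the closed convex hull of the $Ca$-neighbourhood of
\[
 \{(\xi,L):(p,\xi,L)\in\J\text{ for some $p$ with }|p-y|\le Ca\}.
\]
\end{lem}

\begin{proof}
The bound on $u-p_0$ follows from the Sobolev--Poincar\'e inequality. Let $v=u_\delta$ be a mollification of $u$ at scale $\delta<1$. Then $[v]_{D_{19}}\le a$ and $\|v-p_0\|_{L^4(D_{19})}\le Ca$. By H\"older's inequality,
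\begin{equation}\label{eq:L1}
 \int_{D_r(x)}|\nabla v|\le Car\qquad\text{for }D_r(x)\subset D_{19}.
\end{equation}
Poincar\'e's inequality for $u$ on $D_\delta(x)$ gives $\dist(v(x),K)\le Ca$ on $D_{19}$. No constant below depends on $\delta$.

\emph{Step 1: a tree of rectangles.} By Fubini's theorem there is a square $Q=[-s,s]^2$, $4<s<5$, with $\int_{\partial Q}(|\nabla v|+|v-p_0|)\le Ca$. Let $R\subset Q$ be a closed rectangle whose longer side has length $l$. By \eqref{eq:L1}, $\int_R|\nabla v|\le Cal$. Hence we can cut $R$ by a segment, perpendicular to that side and meeting its middle third, along which the integral of $|\nabla v|$ is at most $3Ca$. Call the two pieces the children of $R$, and iterate, starting from $Q$. The longer side shrinks by a factor $2/3$ or better every two generations.

Each side of each rectangle lies in $\partial Q$ or in a single cut. So there are a fixed multiple $b=C_0a$ of $a$ and points $p_R\in K$, with $p_Q=p_0$, such that
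\begin{equation}\label{eq:bdry}
 |v-p_R|\le b\quad\text{on }\partial R
\end{equation}
for all rectangles of all generations. If $R'$ is a child of $R$, their boundaries meet, and so $|p_{R'}-p_R|\le2b$. Take $a_0$ so small that $5b\le\min(1,1/\Lambda)$.

\emph{Step 2: stopping times.} For a jet $j=(p,\xi,L)$ write $\ell_j(y)=\xi+L(y-p)$. We attach to each $R$ a jet $j=(p,\xi,L)\in\J$ and a smooth map $S_R\colon\R^d\to\R^k$ such that
\begin{equation}\label{eq:state}
\begin{gathered}
 |p_R-p|\le3b,\qquad S_R(y)=\ell_j(y)\ \text{ for }|y-p|\ge2b,\\
 |S_R-\ell_j|\le Cb^2,\qquad|dS_R-L|\le Cb\quad\text{on }\R^d,
\end{gathered}
\end{equation}
and such that, for each child $R'$ of $R$,
\begin{equation}\label{eq:match}
 S_{R'}\circ v=S_R\circ v\quad\text{on }\partial R' .
\end{equation}
For $Q$ take $j=(p_0,\xi_0,L_0)$ and $S_Q=\ell_j$. Suppose the data of $R$ are given, and let $R'$ be a child. If $|p_{R'}-p|\le3b$, give $R'$ the same data. Otherwise $p'=p_{R'}$ satisfies $3b<|p'-p|\le5b$. Choose $j'=(p',\xi',L')$ by \eqref{eq:cont}, and put
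\[
 S_{R'}(y)=\ell_{j'}(y)+\chi\Bigl(\frac{y-p'}{b}\Bigr)\bigl(\ell_j(y)-\ell_{j'}(y)\bigr),
\]
where $\chi$ is a fixed cutoff function, equal to $1$ on $\{|y|\le1\}$ and to $0$ on $\{|y|\ge2\}$. For $|y-p'|\le2b$ we have $|\ell_j-\ell_{j'}|\le35\Lambda b^2$, and also $|L-L'|\le5\Lambda b$. This gives \eqref{eq:state} for $R'$, with a constant which does not depend on the generation. On $\partial R'$ we have $|v-p'|\le b$, and hence $|v-p|>2b$. Both sides of \eqref{eq:match} therefore equal $\ell_j\circ v$.

\emph{Step 3: gluing and passing to the limit.} Since $v$ is uniformly continuous on $Q$, there is a generation in which its oscillation on every rectangle is at most $b$. On these rectangles put $\sigma_\delta=S_R\circ v$ and $P_\delta=dS_R(v)$. By \eqref{eq:match} and induction on the generation, $\sigma_\delta$ is continuous on $Q$ and equals $S_Q\circ v$ on $\partial Q$. So it is Lipschitz, with $\nabla\sigma_\delta=P_\delta\nabla v$ and $|P_\delta|\le C$, and $|\sigma_\delta-\xi_0|\le Ca$ on $\partial Q$. Sobolev's inequality gives $\|\sigma_\delta-\xi_0\|_{L^4(Q)}\le Ca$. By \eqref{eq:bdry} and \eqref{eq:state}, for a.e.\ $x\in Q$ there is $(p,\xi,L)\in\J$ with
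\[
 |v(x)-p|\le5b,\qquad|\sigma_\delta(x)-\xi|+|P_\delta(x)-L|\le Cb .
\]

Along a sequence $\delta\to0$, we have $u_\delta\to u$ a.e.\ and in $W^{1,2}(D_4)$, $\sigma_\delta\to\sigma$ weakly in $W^{1,2}(D_4)$, and $P_\delta\to P$ weakly$^*$ in $L^\infty(D_4)$. The first two claims in \eqref{eq:lift} follow. For a.e.\ $x$, the pair $(\sigma_\delta(x),P_\delta(x))$ lies in $\mathcal C(u(x))$ as soon as $|u_\delta(x)-u(x)|\le b$. Mazur's lemma gives the third claim.
\end{proof}

\subsection{The decay estimate}

\begin{proof}[Proof of Theorem~\ref{mthm:pde}]
First let $u$ be a nonconstant solution of \eqref{eq:sys} on $D_{20}$, with $\|\nabla u\|_{L^2(D_{20})}\le\epsilon\le1$. Put $a=[u]_{D_{20}}$ and $E=\|f\|_{L^q(D_{20})}+\|f_0\|_{L^q(D_{20})}$. We claim that, for small $\epsilon$ and all $0<\theta\le\frac12$,
\begin{equation}\label{eq:decay}
 \|\nabla u\|_{L^{4/3}(D_\theta)}\le C\bigl(\theta^{3/2}a+\epsilon a+E\bigr),
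\end{equation}
with $C$ independent of $\theta$ and $\epsilon$. Since $a\le C\epsilon$, Lemma~\ref{lem:lift} applies. Let $p_0$ be as in that lemma.

\emph{Step 1: the currents.} The jets $(p,\xi,\kappa(p))$, with $p\in K$ and $\xi\in\R^m$ arbitrary, form a continuable set. Lemma~\ref{lem:lift} with $\xi_0=0$ gives a function $h$ with $\|h\|_{L^4(D_4)}\le Ca$ such that $V=\nabla h-\kappa(u)\nabla u$ satisfies $|V|\le Ca|\nabla u|$. Since $\Delta h=f_0+\dv V$, Lemma~\ref{lem:linear}(i) yields
\begin{equation}\label{eq:kappa}
 \|\kappa(u)\nabla u\|_{L^2(D_2)}\le C(a+E).
\end{equation}

\emph{Step 2: two one-sided inequalities.} Let $e\in T_{p_0}\N$ be a unit vector. By (i), we can apply Lemma~\ref{lem:lift} to $\J$ with $\xi_0=\pm e$. We obtain $(\sigma^\pm,P^\pm)$, with $|\sigma^\pm|\le C$ by (ii), and by H\"older's inequality
\begin{equation}\label{eq:close}
 \|(\sigma^\pm\mp e)\cdot\nabla u\|_{L^{4/3}(D_4)}\le C\epsilon a .
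\end{equation}
Let $y\in K$ and $w\in T_y\N$. If $p\in K$ and $|p-y|\le Ca$, then $|w-\Pi(p)w|\le Ca|w|$. Apply (ii) to $\Pi(p)w$, and use that $A$ and $\kappa$ are Lipschitz. This gives
\[
 w\cdot Pw+\sigma\cdot A(y)(w,w)\ge-\Lambda|w||\kappa(y)w|-Ca|w|^2
\]
for the pairs $(\sigma,P)$ which generate $\mathcal C(y)$. The left side is linear in $(\sigma,P)$, so the inequality holds on all of $\mathcal C(y)$.

As $\sigma^\pm\in W^{1,2}\cap L^\infty$, the first equation in \eqref{eq:sys} gives
\[
 G^\pm:=\dv(\sigma^\pm\cdot\nabla u)=\sum_{i=1}^2\Bigl(\partial_iu\cdot P^\pm\partial_iu+\sigma^\pm\cdot A(u)(\partial_iu,\partial_iu)\Bigr)+\sigma^\pm\cdot f\in L^1(D_4).
\]
Since $\partial_iu\in T_u\N$ a.e., we conclude that
\[
 G^\pm\ge-W,\qquad W:=C\bigl(|\nabla u||\kappa(u)\nabla u|+a|\nabla u|^2+|f|\bigr).
\]
By \eqref{eq:kappa}, $\int_{D_2}W\le C(\epsilon a+E)$. Take $\zeta\in C_c^\infty(D_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $D_1$. The constants $e$ and $-e$ cancel in $\sigma^++\sigma^-$, so \eqref{eq:close} gives
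\[
 \int\zeta(G^++G^-)=-\int\nabla\zeta\cdot\bigl((\sigma^++\sigma^-)\cdot\nabla u\bigr)\le C\epsilon a .
\]
Now $|G^+|\le G^++2W\le G^++G^-+3W$, and therefore
\begin{equation}\label{eq:G}
 \|G^+\|_{L^1(D_1)}\le C(\epsilon a+E).
\end{equation}

\emph{Step 3: proof of \eqref{eq:decay}.} We have
\[
 \Delta(e\cdot u)=G^+-\dv\bigl((\sigma^+-e)\cdot\nabla u\bigr).
\]
By \eqref{eq:close}, \eqref{eq:G} and Lemma~\ref{lem:linear}(ii), the function $e\cdot u$ satisfies \eqref{eq:decay}. If instead $e$ is a unit vector normal to $T_{p_0}\N$, then
\[
 |e\cdot\nabla u|=|e\cdot(\Pi(u)-\Pi(p_0))\nabla u|\le C|u-p_0||\nabla u|,
\]
and the $L^{4/3}$ norm of the right side is at most $C\epsilon a$. Summing over an orthonormal basis adapted to $T_{p_0}\N$ proves \eqref{eq:decay}.

\emph{Step 4: iteration.} Now let $u$ be as in the theorem, and let $E$ refer to $D_1$. Fix $x\in D_{1/2}$, and put $a(R)=[u]_{D_R(x)}$ for $R\le\frac12$. Let $\lambda=\theta/40$. If $D_r(y)\subset D_{\lambda R}(x)$, then $D_{20r/\theta}(y)\subset D_R(x)$. Apply \eqref{eq:decay} to $u(y+r\theta^{-1}\,\cdot\,)$ and take the supremum over $D_r(y)$. This gives
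\[
 a(\lambda R)\le C(\theta+\theta^{-1/2}\epsilon)\,a(R)+C\theta^{-1/2}R^{2-2/q}E .
\]
Since $\alpha<1$, we can choose first $\theta$ and then $\epsilon$ so that $C(\theta+\theta^{-1/2}\epsilon)\le\lambda^\alpha$. Since $\alpha<2-2/q$, iteration gives $a(R)\le CR^\alpha(\|\nabla u\|_{L^2(D_1)}+E)$. Morrey's Dirichlet growth theorem finishes the proof.
\end{proof}

We can now prove the first assertion of Theorem~\ref{mthm:reg}. By \eqref{eq:local}, \eqref{eq:current} and Lemma~\ref{lem:spinor}, the map $\phi$ locally solves \eqref{eq:sys} with $f,f_0\in L^q$ for every $q<2$. Proposition~\ref{prop:jets} provides $\J$, and the energy of $\phi$ is small on small discs. After rescaling, Theorem~\ref{mthm:pde} gives $\phi\in C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$.

\begin{rmk}
In \cite{AiZhu} the target is \eqref{eq:stationary}, and the component $r\circ\phi\in W^{1,2}$ may be unbounded. The projection of $(\phi,\psi)$ to $(\R/\mathbb Z)\times N$ still solves \eqref{eq:EL}, and this compact manifold is tame by Corollary~\ref{mcor}(b). Locally, $r\circ\phi$ differs from a continuous lift of its projection by an integer valued $W^{1,2}$ function, that is, by a constant. So Theorem~\ref{mthm:reg} covers these maps as well.
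\end{rmk}

\section{The smoothness of weak solutions}\label{sec:smooth}

Suppose $(\N,g)$ is smooth, and take the embedding smooth. That continuity implies smoothness is \cite[Thm.~2]{AiZhu}. With all H\"older exponents available, there is a short direct argument.

By \eqref{eq:local}, $|\Delta\phi|\le C|\nabla\phi|^2+C|\psi|^4$. By Lemma~\ref{lem:spinor}, $\int_{D_r(x)}|\psi|^4\le Cr^{3/2}$, locally uniformly in $x$. Test the equation of $\phi$ with $\zeta^2(\phi-\phi(x))$, where $\zeta$ cuts off between $D_r(x)$ and $D_{2r}(x)$. Since $\phi\in C^{0,3/4}$, the quadratic term can be absorbed for small $r$, and $\int_{D_r(x)}|\nabla\phi|^2\le Cr^{3/2}$. Hence $\int_{D_r(x)}|\Delta\phi|\le Cr^{3/2}$. Summing over dyadic annuli, we see that the local potential $\int|\Delta\phi(y)|\,|x-y|^{-1}dy$ is bounded. Thus $\nabla\phi\in L^\infty_{\rm loc}$.

The right sides of \eqref{eq:EL} now lie in $L^s_{\rm loc}$ for all $s<\infty$. So $\phi\in C^{1,\alpha}_{\rm loc}$ and $\psi\in C^{0,\alpha}_{\rm loc}$. If $(\phi,\psi)\in C^{k+1,\alpha}\times C^{k,\alpha}$, then these right sides are $C^{k,\alpha}$, and Schauder theory gives one more derivative for each field. This completes the proof of Theorem~\ref{mthm:reg}.

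\section{Discontinuous weakly harmonic maps}\label{sec:sing}

Both parts of Theorem~\ref{mthm:sing} use the same removability argument. Let $S$ be a compact null set. Suppose there are Lipschitz functions $0\le\chi_k\le1$ which vanish near $S$, with $\chi_k\to1$ a.e.\ and $\|\nabla\chi_k\|_{L^2}\to0$. This is the case for finite sets. If a map into a compact set is smooth and harmonic off $S$ and has finite Euclidean energy, then it is $W^{1,2}$ and weakly harmonic across $S$. To see this, multiply test functions by $\chi_k$ and let $k\to\infty$.

\subsection{A nowhere continuous map into a torus}

\begin{proof}[Proof of Theorem~\ref{mthm:sing}(a)]
For curves with $x=0$ and $y'=t'\sin y$, the geodesic equations of \eqref{eq:torus} reduce to $t''=(t')^2\cos y$. Hence
\[
 \gamma(s):\qquad t=\operatorname{arsinh}s,\qquad x=0,\qquad y=\tfrac\pi2+\arctan s
\]
is a geodesic defined on $\R$, and $I=\int_\R|\gamma'|^2<\infty$.

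Let $G$ be the Green function of $M$. It is bounded below, and $G(p,\cdot)$ is bounded in $W^{1,1}$ uniformly in $p$. Take a dense sequence of distinct points $p_0,p_1,\dots$ in $M$. For $0<\epsilon_j\le2^{-j}$ put
\[
 u_n=\sum_{j=1}^n\epsilon_j\bigl(G(p_j,\cdot)-G(p_0,\cdot)\bigr),\qquad\phi_n=\gamma\circ u_n .
\]
Off the poles, $u_n$ is a harmonic function, so $\phi_n$ is a harmonic map. The flux of $\nabla u_n$ through each regular level set is $\epsilon_1+\dots+\epsilon_n$. By the coarea formula,
\[
 \int_M|\nabla\phi_n|^2=(\epsilon_1+\dots+\epsilon_n)I .
\]
In particular, $\phi_n$ is weakly harmonic on $M$.

As $\epsilon_n\to0$ with the earlier coefficients fixed, $\phi_n\to\phi_{n-1}$ a.e.\ and the energies converge. So the convergence is strong in $W^{1,2}$. Choose the $\epsilon_n$ successively with $\|\phi_n-\phi_{n-1}\|_{W^{1,2}}\le2^{-n}$. The strong limit is weakly harmonic. It equals $\gamma\circ u$, where $u=\lim u_n\in W^{1,1}$.

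Near $p_j$, $j\geq1$, we have $u\ge\epsilon_jG(p_j,\cdot)-C_j$. So $\operatorname{arsinh}u$ is essentially unbounded on every disc. The essential range of a $W^{1,1}$ function on a disc is an interval. Hence, on every disc, the essential range of the $t$-component of $\gamma\circ u$ is the whole circle.
\end{proof}

\subsection{A singular map into a globally hyperbolic spacetime}

\begin{proof}[Proof of Theorem~\ref{mthm:sing}(b)]
The function $w$ will depend only on $(x,t)$. The $(x,t)$-cylinders are then totally geodesic, so we may assume that $N$ is a point. Let $\mathbb E$ be the plane with coordinates $(x,t)$, metric $dx^2-dt^2$ and null coordinates $x\pm t$. A \emph{motion} of $\mathbb E$ is a boost followed by a translation. The determinant $Y\wedge Y'$ is invariant under boosts.

\emph{Step 1: the metric.} Fix $c\in C^\infty[0,1]$, positive on $(0,1)$, with $c(x)=2x$ near $0$ and $c(x)=1-x$ near $1$. For small $\delta>0$, the graphs $\Gamma_\pm=\{t=\pm\delta c(x)\}$ are spacelike loops in the cylinder. They have the same length $\ell$ and meet only at the origin. Their initial and final unit tangents are
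\[
 a_\pm=\frac{(1,\pm2\delta)}{\sqrt{1-4\delta^2}},\qquad b_\pm=\frac{(1,\mp\delta)}{\sqrt{1-\delta^2}} .
\]
The construction rests on the identity
\begin{equation}\label{eq:split}
 b_\pm=\varrho\bigl(\tfrac14a_\pm+\tfrac34a_\mp\bigr),\qquad\varrho=\sqrt{\frac{1-4\delta^2}{1-\delta^2}}<1 .
\end{equation}

Let $(\alpha_\pm(s),\beta_\pm(s))$, $0\le s\le\ell$, be the null coordinates of the lift of $\Gamma_\pm$ starting at $0$, parametrized by arc length. Then $\alpha_\pm'\beta_\pm'=1$. Extend these functions affinely to $\R$. Define local diffeomorphisms $\Phi^\pm$ from $\mathbb E$ to the cylinder by $\Phi^\pm(s_1,s_2)=(\alpha_\pm(s_1),\beta_\pm(s_2))$, using null coordinates on both sides. The map $\Phi^\pm$ sends the segment $I_0=\{0\le s_1=s_2\le\ell\}$ onto $\Gamma_\pm$. It is a local isometry into $e^{2w}g_0$ wherever
\[
 2w\circ\Phi^\pm=-\log\bigl(\alpha_\pm'(s_1)\beta_\pm'(s_2)\bigr).
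\]
The right side vanishes on $I_0$, and vanishes identically near the ends of $I_0$. Its gradient is $O(\delta)$. Since the loops are embedded and disjoint away from the origin, these formulas define a smooth function $w$ near $\Gamma=\Gamma_+\cup\Gamma_-$, with $|\nabla w|\le C\delta$ and $|w|\le C\delta\dist(\cdot,\Gamma)$. Cutting it off, we obtain a compactly supported $w$ with $\|w\|_{C^1}\le C\delta$, for which both $\Phi^\pm$ are local isometries near $I_0$. From now on $\delta$ is fixed, and constants may depend on it.

\emph{Step 2: a tree in $\mathbb E$.} Let $\nu$ range over the finite words in the letters $+$ and $-$. Write $\sgn\nu$ for the last letter, with $\sgn\emptyset=+$, and $\nu'$ for $\nu$ without its last letter. We define motions $T_\nu$, and put $\Phi_\nu=\Phi^{\sgn\nu}\circ T_\nu$ and $P_\nu=T_\nu^{-1}(\ell,0)$, where $(\ell,0)$ is the endpoint of $I_0$ in the coordinates $(x,t)$. Take $T_\emptyset=\mathrm{id}$, and determine $T_{\nu\pm}$ by
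\[
 T_{\nu\pm}(P_\nu)=0,\qquad\Phi_{\nu\pm}=\Phi_\nu\ \text{ near }P_\nu .
\]
This is possible because, near each end of $I_0$, the maps $\Phi^\pm$ lift to motions.

Fix a small number $m_\emptyset>0$. Let $m_{\nu s}=\frac14\varrho m_\nu$ if $s=\sgn\nu$, and $m_{\nu s}=\frac34\varrho m_\nu$ otherwise. Put $J_\nu=m_\nu(dT_\nu)^{-1}(1,0)$. By \eqref{eq:split},
\begin{equation}\label{eq:tree}
 J_\nu=J_{\nu+}+J_{\nu-},\qquad P_\nu-P_{\nu'}=\frac{\ell}{m_\nu}J_\nu\quad(\nu\neq\emptyset),\qquad\sum_{|\nu|=k}m_\nu=\varrho^km_\emptyset .
\end{equation}
Estimates at $\nu$ are taken in the norm $|Y|_\nu=|dT_\nu Y|$. Their constants do not depend on $\nu$, on $m_\emptyset$, or on the parameters $\tau$ introduced below. The norms at $\nu$ and $\nu'$ are uniformly equivalent, $m_\nu$ is comparable to $m_{\nu'}$, and $|J_{\nu+}\wedge J_{\nu-}|\ge m_\nu^2/C$. In these norms, $\Phi_\nu$ is a local isometry with bounded differential on a neighbourhood of fixed size of $T_\nu^{-1}I_0$. It agrees with $\Phi_{\nu\pm}$ on a ball of fixed size about $P_\nu$.

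\emph{Step 3: a logarithmic potential.} For $\nu\ne\emptyset$, take parameters $\tau_\nu$ with $|\tau_\nu-\ell/m_\nu|\le\ell/(2m_\nu)$. They are uniformly large when $m_\emptyset$ is small. Define radii and points of $\mathbb C$ by
\[
 r_\emptyset=1,\qquad r_\nu=e^{-\tau_\nu}r_{\nu'},\qquad z_\emptyset=0,\qquad z_{\nu\pm}=z_\nu\pm r_\nu,
\]
with the convention $r_{\emptyset'}=8$. The limits of the $z_\nu$ along infinite words form a Cantor set $S\subset\R$. The words beginning with $\nu$ give a subset $S_\nu\subset D_{3r_\nu/2}(z_\nu)$. Put
\[
 B_\nu=D_{r_{\nu'}/2}(z_\nu),\qquad O_\nu=\overline{B_\nu}\setminus(B_{\nu+}\cup B_{\nu-}),\qquad d_\nu(z)=\max(|z-z_\nu|,r_\nu).
\]
The sets $O_\nu$ form a locally finite cover of $\overline{D_4}\setminus S$, and they overlap only along their boundary circles.

Both null components of each $J_\nu$ are positive. By \eqref{eq:tree} there is therefore an $\mathbb E$-valued measure $\mu$ on $S$, with positive null components, such that $\mu(S_\nu)=J_\nu$. Its total variation on $S_\nu$, in the norm at $\nu$, is at most $Cm_\nu$. Let
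\[
 U(z)=-\int_S\log|z-y|\,d\mu(y),
\]
and let $U_\nu$ be the same integral over $S\setminus S_\nu$. On $D_{r_{\nu'}}(z_\nu)$ we have $|\nabla U_\nu|_\nu\le Cm_\nu/r_{\nu'}$. Indeed, $U_\emptyset=0$, and $U_\nu$ is the sum of $U_{\nu'}$ and the potential of the sibling of $\nu$. The sibling contributes at most $C_1m_\nu/r_{\nu'}$. If the bound holds at $\nu'$ with constant $2C_1$, then $U_{\nu'}$ contributes at most $CC_1e^{-\tau_{\nu'}}m_\nu/r_{\nu'}$, and nothing if $\nu'=\emptyset$. So the bound holds at $\nu$ with constant $2C_1$, provided $m_\emptyset$ is small.

For $z\in O_\nu$ and $y\in S_\nu$, the distance $|z-y|$ is comparable to $d_\nu(z)$. With $X_\nu=U_\nu(z_\nu)-J_\nu\log r_\nu$, we obtain
\begin{equation}\label{eq:U}
 U=X_\nu-J_\nu\log\frac{d_\nu}{r_\nu}+O(m_\nu),\qquad|\nabla U|_\nu\le\frac{Cm_\nu}{d_\nu}\qquad\text{on }O_\nu .
\end{equation}
Comparing the formulas for $\nu$ and $\nu'$ on $\partial B_\nu$ gives
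\begin{equation}\label{eq:X}
 X_\nu-X_{\nu'}=\tau_\nu J_\nu+O(m_\nu).
\end{equation}

\emph{Step 4: the choice of the parameters.} The errors in \eqref{eq:X} cannot simply be summed, because the boosts $dT_\nu$ are unbounded. We remove them with a conservation law. We have
\[
 -\frac1{2\pi}\int_{\partial B_\nu}\partial_nU=J_\nu,\qquad\text{and we put}\qquad\Theta_\nu=-\frac1{2\pi}\int_{\partial B_\nu}U\wedge\partial_nU .
\]
Since $\dv(U\wedge\nabla U)=0$ off $S$, we have $\Theta_\nu=\Theta_{\nu+}+\Theta_{\nu-}$. Define $Q_\nu\in\mathbb E$ by the two equations $Q_\nu\wedge J_{\nu\pm}=\Theta_{\nu\pm}$. Adding them gives $Q_\nu\wedge J_\nu=\Theta_\nu=Q_{\nu'}\wedge J_\nu$. Hence, exactly,
\[
 Q_\nu-Q_{\nu'}=\lambda_\nu J_\nu\qquad\text{for some }\lambda_\nu\in\R .
\]
By \eqref{eq:U}, $\Theta_{\nu\pm}=X_\nu\wedge J_{\nu\pm}+O(m_\nu^2)$, so $Q_\nu=X_\nu+O(m_\nu)$. Then \eqref{eq:X} shows that $|\lambda_\nu-\tau_\nu|\le C$.

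Each $\lambda_\nu$ is a continuous function of $\tau=(\tau_\nu)$ in the product topology, because the point of $S$ with a given infinite word depends continuously on $\tau$, uniformly in the word. For small $m_\emptyset$, the map
\[
 \tau\longmapsto\bigl(\ell/m_\nu+\tau_\nu-\lambda_\nu(\tau)\bigr)_{\nu\ne\emptyset}
\]
sends the compact convex set of parameters into itself. By the Schauder--Tychonoff theorem it has a fixed point. There $\lambda_\nu=\ell/m_\nu$ for all $\nu\neq\emptyset$, so by \eqref{eq:tree} the vector $Q_\nu-P_\nu$ does not depend on $\nu$. Subtract this vector from $U$. Then \eqref{eq:U} holds with $P_\nu$ in place of $X_\nu$, and $\tau_\nu=\ell/m_\nu+O(1)$.

\emph{Step 5: the map.} By Step 4, $U(O_\nu)$ lies within $Cm_\nu$ of the segment $T_\nu^{-1}I_0$, and $U(\partial B_{\nu\pm})$ lies within $Cm_\nu$ of $P_\nu$. For small $m_\emptyset$, the maps $\Phi_\nu\circ U$ on the sets $O_\nu$ therefore agree near the common circles. They define a smooth map $\phi$ on $D_4\setminus S$ with relatively compact image. It is harmonic, since $U$ is harmonic and the $\Phi_\nu$ are local isometries. By \eqref{eq:U} and \eqref{eq:tree},
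\[
 \int_{D_4\setminus S}|\nabla\phi|^2\le C\sum_\nu m_\nu^2\Bigl(1+\frac{\ell}{m_\nu}\Bigr)\le C\sum_{k\geq 0}\varrho^k<\infty .
\]
Let $\chi_k$ vanish on the discs $D_{2r_\nu}(z_\nu)$ with $|\nu|=k$, equal $1$ outside the corresponding $B_\nu$, and be logarithmic in between. Then $\|\nabla\chi_k\|_{L^2}^2\le C\sum_{|\nu|=k}\tau_\nu^{-1}\le C\varrho^k$. So $\phi$ is weakly harmonic on $D_4$.

Finally, each neighbourhood of a point of $S$ contains sets $O_\nu$ with $|\nu|$ arbitrarily large. By \eqref{eq:U}, $\phi(O_\nu)$ comes within $Cm_\nu$ of every point of the loop $\Gamma_{\sgn\nu}$. Hence no representative of $\phi$ is continuous at a point of $S$.
\end{proof}

\begin{rmk}
Let $K$ be any compact set in the spacetime of part (b). Let $\chi$ be smooth and homogeneous of degree zero on $T\N\setminus0$, equal to $1$ near the future null cone and to $-1$ near the past one. Put $F_1=|g(v,v)|^{1/2}$ and $F_2=\epsilon e^{\lambda\chi(v)t}|v|$. The function $F_1$ is constant along geodesics. For large $\lambda$, we have $\dot F_2>0$ near the null cone over $K$. For small $\epsilon$, the function $F$ in \eqref{eq:max} is then smooth, positive and homogeneous, and $\dot F\ge0$ over $K$. So Theorem~\ref{mthm:reg} is false if convexity is omitted from the definition of a Finsler metric.
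\end{rmk}

\appendix
\section{Two linear estimates}\label{sec:appx}

\begin{lem}\label{lem:linear}
Let $h\in W^{1,2}(D)$ solve $\Delta h=G+\dv V$ on a disc $D$. The norms on the right below are taken over $D$.
\begin{enumerate}
\item[(i)] If $D=D_4$ and $q>1$, then
$\|\nabla h\|_{L^2(D_2)}\le C_q\bigl(\|h\|_{L^2}+\|G\|_{L^q}+\|V\|_{L^2}\bigr)$.
\item[(ii)] If $D=D_1$ and $0<\theta\le\frac12$, then
$\|\nabla h\|_{L^{4/3}(D_\theta)}\le C\bigl(\theta^{3/2}\|\nabla h\|_{L^{4/3}}+\|G\|_{L^1}+\|V\|_{L^{4/3}}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Caccioppoli's inequality, combined with the embedding $W^{1,2}_0\subset L^{q/(q-1)}$. For (ii), extend $G$ and $V$ by zero, and let $h_1$ be the Newtonian potential of $G+\dv V$. Since $1/|x|\in L^{4/3}(D_2)$, the inequalities of Young and Calder\'on--Zygmund give $\|\nabla h_1\|_{L^{4/3}(D_1)}\le C(\|G\|_{L^1}+\|V\|_{L^{4/3}})$. The function $h-h_1$ is harmonic on $D_1$, so its gradient is bounded on $D_{1/2}$ by $C\|\nabla(h-h_1)\|_{L^{4/3}(D_1)}$.
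\end{proof}

\end{document}
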